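\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bight}{bight}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Cycle lengths modulo three]{Induced matchings, monomial Koszul cycles,\\ and cycle lengths modulo three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheng proved that the edge ring $R/I(G)$ of a forest has regularity equal to the induced matching number, and that its Koszul homology is generated by linear monomial cycles. We determine the largest subgraph-closed class for which each theorem holds. The first holds for all subgraphs of $G$ if and only if $G$ has no cycle of length $2$ modulo $3$. The second holds for all subgraphs of $G$ if and only if $G$ has no cycle of length $1$ modulo $3$. Both follow from one theorem on independence complexes. That theorem also extends Woodroofe's regularity formula for weakly chordal graphs and Zheng's monomial basis theorem for simplicial forests.
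\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and \emph{cycles and subgraphs need not be induced}. Let $\kk$ be a field and $R=\kk[x_1,\dots,x_n]$. For a graph $G$ on $n$ vertices, $I(G)$ is its edge ideal and $\Ind G$ is its independence complex. We write $\nu(G)$ for the largest size of an induced matching, and $i(G)$ for the least size of a maximal independent set.

Let $I\subsetneq R$ be a monomial ideal. A \emph{monomial cycle} is a cycle $u\,e_\sigma$ of the Koszul complex $K(x_1,\dots,x_n;R/I)$, where $u$ is a monomial and $e_\sigma=\bigwedge_{j\in\sigma}e_j$. For an edge ideal it is \emph{linear} if $\deg u=1$. We say that $R/I$ has a \emph{monomial basis} if the classes of monomial cycles span its Koszul homology.

\subsection*{Previous results}
Zheng \cite[2.9, 2.12, 2.18]{Z} proved the following.
\begin{enumerate}
\item[(Z1)] If $I$ is the facet ideal of a simplicial forest, then $R/I$ has a monomial basis.
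\item[(Z2)] If $G$ is a forest, the Koszul homology algebra of $R/I(G)$ is generated by classes of linear monomial cycles.
\item[(Z3)] If $G$ is a forest, then $\reg R/I(G)=\nu(G)$.
\end{enumerate}

H\`a and Van Tuyl \cite{HVT} extended (Z3) to chordal graphs. Woodroofe \cite{W14} extended it to \emph{weakly chordal} graphs, those in which neither the graph nor its complement has an induced cycle of length at least $5$. It is also known for some classes of a different kind, such as very well-covered graphs \cite{MM}. The regularity of unicyclic and bicyclic graphs is determined in \cite{AKS,CJNP}. For arbitrary graphs, B\i y\i ko\u glu and Civan \cite{BC1} proved $\reg R/I(G)\le\nu(G)+\nabla(G)$, where $\nabla(G)$ is the least number of vertices meeting all cycles.

Boocher, D'Al\`\i, Grifo, Monta\~no and Sammartano \cite{BDG} proved (Z2) for the cycles $C_n$ with $n\not\equiv1\pmod 3$; see also \cite{Die}. Zoromski \cite[Question 3]{Zo} asks which ideals have a monomial basis. He surveys the known cases and adds a class of ideals with linear quotients. Limbu and Vraciu \cite{LV} showed that shellability of all lower Koszul complexes suffices. For edge ideals, by \cite{W09}, their criterion covers the graphs whose induced cycles all have length $3$ or $5$.

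Excluding cycles of length $0$ modulo $3$ is known to control the \emph{size} of the homology of $\Ind G$ \cite{CSSS,Kim}. When the residues $0$ and $1$ are both excluded, $\Ind G$ is contractible or a homotopy sphere of dimension $i(G)-1$ \cite{EKK}. We show that excluding just one of the residues $1$ and $2$ controls the \emph{generators} of the homology.

\subsection*{New results}
An induced matching $M=\{u_1v_1,\dots,u_kv_k\}$ spans the boundary of a cross-polytope in $\Ind G$. Its fundamental cycle, defined up to sign, is
\[
z_M=(u_1-v_1)\wedge\dots\wedge(u_k-v_k),\qquad z_\emptyset=1 .
\]
Such cycles were studied by Jonsson \cite{J}, and Adamaszek \cite{A17} showed that they generate the homology for chordal graphs. Call a graph \emph{admissible} if each of its blocks either is weakly chordal or has no cycle of length $\equiv2\pmod3$. Induced subgraphs of admissible graphs are admissible.

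\begin{mainthm}\label{A}
If $G$ is admissible, then $\widetilde H_*(\Ind G;\ZZ)$ is free abelian and is generated by the classes of the cycles $z_M$. Moreover $\reg R/I(G)=\nu(G)$, and the multigraded Betti numbers of $I(G)$ do not depend on $\kk$.
\end{mainthm}

The \emph{incidence graph} $B(I)$ is the bipartite graph joining each minimal monomial generator of $I$ to the variables dividing it. It has no cycle of length $\equiv2\pmod 3$ exactly when the supports of the generators contain no Berge cycle of length $\equiv1\pmod3$. Let $\bight I$ be the largest height of an associated prime of $R/I$.

\begin{mainthm}\label{B}
Let $I\subsetneq R$ be a monomial ideal. Suppose that $B(I)$ has no cycle of length $\equiv2\pmod3$, or that $I$ is squarefree and $B(I)$ is admissible. Then $R/I$ has a monomial basis, its multigraded Betti numbers do not depend on $\kk$, and $\pd R/I=\bight I$. In particular, $R/I$ is Cohen--Macaulay if and only if $I$ is unmixed.
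\end{mainthm}

Theorem \ref{A} contains (Z3) and Woodroofe's theorem, and Theorem \ref{B} contains (Z1). Indeed, for a facet ideal, an induced cycle of length $2k\ge6$ in $B(I)$ gives $k$ facets with no leaf among them. So the incidence graph of a simplicial forest is bipartite with no such cycle, and is therefore weakly chordal.

Among classes closed under subgraphs, the cycle conditions are best possible.

\begin{mainthm}\label{C}
Let $G$ be a graph.
\begin{enumerate}
\item[(1)] $G$ has no cycle of length $\equiv2\pmod3$ if and only if $\reg R/I(F)=\nu(F)$ for every subgraph $F$ of $G$.
\item[(2)] The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has no cycle of length $\equiv1\pmod3$;
\item[(b)] $R/I(F)$ has a monomial basis for every subgraph $F$;
\item[(c)] for every subgraph $F$, the Koszul homology algebra of $R/I(F)$ is generated by classes of linear monomial cycles;
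\item[(d)] $\pd R/I(F)=|V(F)|-i(F)$ for every subgraph $F$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Proposition \ref{blocks} extends (2) to a class that also contains the edge ideals covered by \cite{LV}. For arbitrary graphs, let $\tau_j(G)\le\nabla(G)$ be the least number of vertices meeting all cycles of length $\equiv j\pmod3$. The first bound below strengthens that of \cite{BC1}.

\begin{maincor}\label{D}
For every graph $G$,
\[
\reg R/I(G)\le\nu(G)+\tau_2(G)\qquad\text{and}\qquad \depth R/I(G)\ge i(G)-\tau_1(G).
\]
\end{maincor}

Section 2 lists configurations that cannot occur in a minimal counterexample to Theorem \ref{A}. Sections 3 and 4 show that one of them must occur. Section 5 passes to Koszul homology.

\section{Reductions}

Let $\CC(G)$ be the span of the independent sets in the exterior algebra over $\kk$ on $V(G)$. Its differential is the derivation with $\partial v=1$ for all vertices $v$. Write $H(G)$ for its homology, so that $H_k(G)=\widetilde H_{k-1}(\Ind G;\kk)$. For the graph with no vertices, $H(G)=\kk$. We use the same symbol for a cycle and its class. Call $G$ \emph{good} if the classes $z_M$ span $H(G)$.

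As usual $N(v)$ is the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. There is a long exact sequence
\begin{equation}\label{les}
H_k(G-v)\longrightarrow H_k(G)\xrightarrow{\ \lambda_v\ }H_{k-1}(G-N[v])\xrightarrow{\ \iota_v\ }H_{k-1}(G-v).
\end{equation}
Here $\lambda_v(v\wedge\alpha+\beta)=\alpha$ when $\alpha,\beta$ do not involve $v$, and the other maps come from inclusions. If $M$ does not cover $v$, then $\lambda_v(z_M)=0$. If $v\in e\in M$, then $\lambda_v(z_M)=\pm z_{M\setminus\{e\}}$. We use two standard facts.
\begin{enumerate}
\item[(H1)] If $G$ has an isolated vertex, then $H(G)=0$, since $\Ind G$ is a cone.
\item[(H2)] If $q$ is a leaf with neighbour $y$, then $\lambda_y$ is an isomorphism, by (H1) and \eqref{les}. Its inverse is $\alpha\mapsto(y-q)\wedge\alpha$. In particular $G$ is good if $G-N[y]$ is good.
\end{enumerate}

An induced matching $M$ of $G-N[v]$ \emph{extends at $v$} if $M\cup\{vs\}$ is an induced matching of $G$ for some $s\in N(v)$. In that case $z_M\in\operatorname{im}\lambda_v=\ker\iota_v$. Call $v$ \emph{removable} if such classes span $\ker\iota_v$. The sequence \eqref{les} gives the following at once.

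\begin{lemma}\label{rem}
If $G$ is good, every vertex is removable. If $v$ is removable and $G-v$ is good, then $G$ is good.
\end{lemma}

\begin{lemma}\label{glue}
Let $G=G_1\cup G_2$ with $V(G_1)\cap V(G_2)=\{r\}$. If $G_j$ and $G_j-N[r]$ are good for $j=1,2$, then $r$ is removable in $G$.
\end{lemma}

\begin{proof}
Let $f_j\colon H(G_j-N[r])\to H(G_j-r)$ be induced by inclusion. By the K\"unneth formula $\iota_r=f_1\otimes f_2$, so
\[
\ker\iota_r=\ker f_1\otimes H(G_2-N[r])+H(G_1-N[r])\otimes\ker f_2 .
\]
The first summand is spanned by classes $z_{M_1\cup M_2}$, where $M_1$ extends at $r$ in $G_1$ and $M_2$ is an induced matching of $G_2-N[r]$. Each such $M_1\cup M_2$ extends at $r$ in $G$. The second summand is symmetric.
\end{proof}

Call $G$ \emph{critical} if it is not good but all its proper induced subgraphs are. A critical graph has no removable vertex. Let $S(F)$ be the graph obtained from $F$ by subdividing every edge once.

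Part (a) of the next lemma uses the reductions of \cite{E,A12}. The use of two-pairs in (e) follows \cite{W14}.

\begin{lemma}\label{crit}
Let $G$ be critical. Then:
\begin{enumerate}
\item[(a)] there are no distinct vertices $u,v$ with $N(u)\subseteq N(v)$ or $N[u]\subseteq N[v]$;
\item[(b)] $G$ is $2$-connected;
\item[(c)] no $7$-cycle contains three pairwise nonadjacent vertices of degree $2$ in $G$;
\item[(d)] $G$ is not $S(P)$, where $P$ is the Petersen graph;
\item[(e)] $G$ is not weakly chordal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $N(u)\subseteq N(v)$, then $u$ is isolated in $G-N[v]$, so $H(G-N[v])=0$. If $N[u]\subseteq N[v]$, then every induced matching of the good graph $G-N[v]$ extends at $v$ by the edge $vu$. In both cases $v$ is removable.

(b) Graphs with at most two vertices are good. A larger graph that is not $2$-connected has a vertex $r$ with $G-r$ disconnected. This vertex is removable by Lemma \ref{glue}.

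(c) Such a cycle can be written $a\,a'\,x\,v\,y\,b'\,b$, with $a',v,b'$ of degree $2$. In $F=G-N[v]$ the vertex $a'$ is a leaf with neighbour $a$, and $b'$ is isolated in $F-N[a]$. So $H(F)=0$ by (H2) and (H1), and $v$ is removable.

(d) Let $xy$ be an edge of $P$. Let $a,b$ be the other neighbours of $x$, and $c,d$ those of $y$. The remaining vertices are $t_{ac},t_{ad},t_{bc},t_{bd}$, each adjacent to its two subscripts. The two remaining edges are $t_{ac}t_{bd}$ and $t_{ad}t_{bc}$. Write $[e]$ for the vertex of $G=S(P)$ subdividing $e$. Put $v=[xy]$ and $F=G-N[v]$.

In $F$ each of $a,b,c,d$ is adjacent to a leaf. Deleting their closed neighbourhoods leaves two disjoint paths on three vertices. So six applications of (H2) show that $H(F)\cong\kk$. Up to sign, the isomorphism takes the coefficient of the independent set
\[
J=\{a,b,c,d,[t_{ac}t_{bd}],[t_{ad}t_{bc}]\}.
\]
Let $M$ consist of the six edges
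\[
a[at_{ac}],\quad b[bt_{bc}],\quad c[cy],\quad d[dy],\quad t_{bd}[t_{ac}t_{bd}],\quad t_{ad}[t_{ad}t_{bc}].
\]
Each subdividing vertex covered by $M\cup\{xv\}$ has its other neighbour in the uncovered set $\{y,t_{ac},t_{bc}\}$. Hence $M\cup\{xv\}$ is an induced matching. The set $J$ consists of one end of each edge of $M$, so $z_M$ spans $H(F)$. Thus $v$ is removable.

(e) By \cite{HHM}, a weakly chordal graph that is not complete has two nonadjacent vertices such that every induced path between them has length $2$. Apply this to the complement of $G$. We get an edge $uv$ of $G$ such that $L=V(G)\setminus(N[u]\cup N[v])$ separates $u$ from $v$ in the complement.

So $V(G)\setminus L=X\sqcup Y$ with $u\in X$ and $v\in Y$, where every vertex of $X$ is adjacent in $G$ to every vertex of $Y$. Then $\CC(G)=\CC(G-X)+\CC(G-Y)$, and the two summands meet in $\CC(G[L])$. In the Mayer--Vietoris sequence
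\[
H_k(G-X)\oplus H_k(G-Y)\to H_k(G)\to H_{k-1}(G[L]),
\]
the last map sends $z_{M\cup\{uv\}}$ to $\pm z_M$ for every induced matching $M$ of $G[L]$. Since $G-X$, $G-Y$ and $G[L]$ are good, so is $G$.
\end{proof}

The next operation is a form of the triple subdivision studied in \cite{Cs,BC1}. We need to follow the generators through it.

\begin{lemma}\label{contract}
Let $x\,p\,q\,y$ be a path in $G$, where $p,q$ have degree $2$ and $x,y$ are nonadjacent with no common neighbour. Obtain $G'$ from $G-\{p,q\}$ by identifying $x$ and $y$ to one vertex $r$. If $G'$ is good, then $x$ is removable in $G$.
\end{lemma}

\begin{proof}
The vertex $q$ is a leaf of $G-N[x]$, and $p$ is a leaf of $G-x$. By (H2) there are isomorphisms
\[
\lambda_y\colon H(G-N[x])\to H(G'-N[r]),\qquad \lambda_q\colon H(G-x)\to H(G'-r).
\]
Since $\lambda_q\iota_x((y-q)\wedge\alpha)=-\iota_r(\alpha)$, the map $\lambda_y$ takes $\ker\iota_x$ isomorphically onto $\ker\iota_r$. By Lemma \ref{rem}, the latter is spanned by classes $z_M$ such that $M\cup\{rs\}$ is an induced matching of $G'$ for some $s$.

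If $s$ is adjacent to $x$ in $G$, then $M\cup\{yq\}$ extends at $x$ by the edge $xs$. If $s$ is adjacent to $y$, then $M\cup\{ys\}$ extends at $x$ by the edge $xp$. In either case $\lambda_y$ sends the class of the new matching to $\pm z_M$. So these classes span $\ker\iota_x$.
\end{proof}

\section{Graphs weighted modulo three}

In this section each edge has a weight $1$ or $-1$ in $\ZZ/3$, and is called positive or negative accordingly. The weight $w(\cdot)$ of a path or cycle is the sum of its edge weights. ``Disjoint'' means vertex-disjoint.

\begin{proposition}\label{structure}
Let $\Gamma$ be a $2$-connected weighted graph of minimum degree at least $3$, with no cycle of weight $-1$. Suppose that no triangle has exactly one negative edge and no $4$-cycle has exactly three. Then $\Gamma$ is $K_4$ or $K_{3,p}$ $(p\ge3)$ with all edges positive, or the Petersen graph with all edges negative.
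\end{proposition}

For constant weights this is due to Dean, Kaneko, Ota and Toft \cite{DKOT}. Closely related structure results for graphs without cycles of length $1$ modulo $3$ are in \cite{BLPZ,BCLPR}, and we claim no priority for the proposition. The balanced pairs below are the ``mod-diagonal'' pairs of \cite{BLPZ}, and Lemma \ref{rigid} is a many-terminal form of a lemma there. Choosing a cycle so as to maximize a component is a method of Tutte; see \cite{BV}. We give a full proof of the form we need.

Two distinct vertices of a cycle $C$ are \emph{balanced} on $C$ if the two arcs between them have equal weight. Equivalently, one of the arcs has weight $-w(C)$.

\begin{lemma}\label{rigid}
Let $F$ be a connected weighted graph in which some vertices are coloured red or blue, both colours occurring. Suppose that
\begin{enumerate}
\item[(i)] every uncoloured vertex has degree at least $3$;
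\item[(ii)] for every vertex $t$, each component of $F-t$ contains a coloured vertex;
\item[(iii)] for each red $r$ and blue $b$, all $r$--$b$ paths have the same weight.
\end{enumerate}
Then $F$ is a tree.
\end{lemma}

\begin{proof}
Suppose a block $B$ contains a cycle. For $t\in V(B)$, let $F_t$ be the component of $F-E(B)$ containing $t$. By (ii), at least two of the $F_t$ contain a coloured vertex, and $F_t=\{t\}$ whenever it contains none. For each $F_t$ containing a coloured vertex, give $t$ one of the colours occurring in $F_t$, in such a way that both colours are used. Then $B$ satisfies (i) and (iii), the only hypotheses used from now on. So we may assume that $F$ is $2$-connected.

Take a red vertex $u$ and a blue vertex $v$. Order the vertices with $u$ first and $v$ last, so that every other vertex has an earlier and a later neighbour. This is an $st$-numbering \cite{LEC} of $F+uv$. Let $y$ be the first vertex with at least two earlier neighbours. The vertices before $y$ induce a tree $T$ rooted at $u$, in which the parent of a vertex is its unique earlier neighbour.

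Let $x$ be the last earlier neighbour of $y$. Choose another earlier neighbour $x'$ of $y$ so that the last common ancestor $s$ of $x$ and $x'$ is as late as possible. Note that $s\le x'<x$. Let $D$ be the cycle formed by $y$ and the $x$--$x'$ path of $T$, and put $d=w(D)$. Let $A$ be the arc of $D$ from $s$ through $x$ to $y$. Let $U$ be the $u$--$s$ path of $T$, and let $Y$ be an increasing path from $y$ to $v$.

By (iii), two vertices of $D$ are balanced if they are joined to a red and a blue vertex, respectively, by disjoint paths that have no other vertex on $D$. Using $U$ and $Y$, we get $w(A)=-d$.

Call an interior vertex $t$ of $A$ \emph{linked} if some path from $t$ to a blue vertex meets $D\cup U$ only in $t$. We claim that every interior vertex $t$ is red or linked. This is clear if $t$ is coloured. Otherwise, by (i), $t$ has a later neighbour other than its successor on $A$. Follow an increasing path from $t$ through this neighbour to $v$. Its vertices between $t$ and $y$ in the ordering are descendants of $t$ off $A$, so they avoid $D\cup U$. The path also avoids $y$: otherwise the vertex preceding $y$ on it would contradict the choice of $x$ (if $t=x$) or of $x'$ (if $t\ne x$). This proves the claim.

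If $t$ is red, then $t,y$ are balanced, so $w(A[s,t])=0$. If $t$ is linked, then $s,t$ are balanced, so $w(A[s,t])=-d$.

Since $w(xy)\ne0$, the vertex $x$ is not linked. So $x$ is red, $w(A[s,x])=0$, and $d\neq0$. Let $p$ precede $x$ on $A$. As $w(px)\ne0$, we have $w(A[s,p])\ne0$. Thus $p\ne s$, $p$ is linked, and $w(A[s,p])=-d$. But $x$ is red and $p$ is linked, so they are balanced and $w(px)=-d$. Hence $0=w(A[s,x])=-2d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Every cycle has weight $0$ or $1$. A cycle of length $\ell$ with $k$ negative edges has weight $\ell+k$. So the edges of any triangle have equal weights, and every $4$-cycle has $0$ or $2$ negative edges.

An \emph{ear} of a cycle $C$ is a path with distinct ends on $C$, with no other vertex and no edge on $C$. We have the following rule.
\begin{equation}\label{ear}
\text{An ear $Q$ of $C$ has unbalanced ends if and only if $w(Q)=w(C)-1$.}
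\end{equation}
Indeed, $-1-w(Q)$ is not the weight of either arc between the ends. If the ends are unbalanced, the arc weights are the two residues other than $-w(C)$. If they are balanced, both arc weights equal $-w(C)$.

\medskip
\noindent\textbf{Step 1: $\Gamma$ is $3$-connected.}
Suppose $\{u,v\}$ separates $\Gamma$, and let $X$ be a component of $\Gamma-\{u,v\}$. Let $F$ be $\Gamma[X\cup\{u,v\}]$ with the edge $uv$ deleted if present. Colour $u$ red and $v$ blue. By $2$-connectivity, $F$ is connected and satisfies (i) and (ii). It is not a tree, since it has a vertex of degree at least $3$ and at most two leaves. By Lemma \ref{rigid}, the $u$--$v$ paths through $X$ take at least two weights.

The same holds for a second component. The sum of two $2$-element subsets of $\ZZ/3$ is all of $\ZZ/3$, so some cycle has weight $-1$, a contradiction.

\medskip
\noindent\textbf{Step 2: a cycle of weight $0$ meets every cycle.}
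Suppose not. Choose a cycle $Z$ of weight $0$ and a component $X$ of $\Gamma-Z$ containing a cycle, with $X$ as large as possible. Let $W$ be the set of neighbours of $X$ on $Z$. By Step 1, $|W|\ge3$. Any two vertices of $W$ are joined by an ear through $X$.

Orient $Z$. Since $w(Z)=0$, there is $\varphi\colon V(Z)\to\ZZ/3$ such that the forward arc from $a$ to $b$ has weight $\varphi(b)-\varphi(a)$. By \eqref{ear}, an ear has weight $-1$ exactly when $\varphi$ differs at its ends.

Form $F$ from $X$ by attaching, for each edge $xs$ with $x\in X$ and $s\in W$, a new leaf at $x$. Label this leaf $s$ and give its edge the weight $w(xs)$. Any colouring of all the new leaves satisfies (i) and (ii), and $F$ is not a tree. Lemma \ref{rigid} now gives two facts.
\begin{itemize}
\item $\varphi$ is constant on $W$. Otherwise colour red the leaves whose labels have one given value of $\varphi$, and colour the rest blue. All red--blue paths would have weight $-1$. We normalize so that $\varphi=0$ on $W$.
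\item Some ear $Q_1$ through $X$ has weight $1$. Otherwise all such ears have weight $0$. Then colour red the leaves with one given label, and colour the rest blue.
\end{itemize}

The set $W$ cuts $Z$ into at least three segments. Consider one, with ends $s,s'$. It has weight $0$, so it has an interior vertex. As $\Gamma-\{s,s'\}$ is connected, some ear $Q$ joins the interior of this segment to the interior of the complementary arc. This ear avoids $X$, because it has an end outside $W$.

Each of the two cycles formed by $Q$ and an arc of $Z$ avoids $X$ and one of $s,s'$. By the maximality of $X$, both cycles have weight $1$. Hence $w(Q)=1$, and $\varphi$ has the same value $c$ at both ends of $Q$.

The ears $Q$ and $Q_1$ share at most an end. Together with one or two arcs of $Z$ between their ends, they form a cycle. If $c=0$, this cycle has weight $2=-1$. So $c\ne0$, and neither end of $Q$ lies in $W$.

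Now let $Q'$ be any ear through $X$. If the ends of $Q$ and $Q'$ alternate on $Z$, there are cycles of weights $w(Q')+1\pm2c$, which forces $w(Q')=1$. If they do not alternate, there is a cycle of weight $w(Q')+1$, which forces $w(Q')\ne1$. Therefore
\begin{equation}\label{alt}
w(Q')=1\iff\text{the ends of $Q'$ alternate with those of $Q$}.
\end{equation}
In particular, the ears through $X$ from $s$ to $s'$ have weight $1$. This holds for every segment. Applying \eqref{alt} with one fixed $Q$, we see that every segment contains an end of $Q$ in its interior. There are at least three segments, a contradiction.

\medskip
\noindent\textbf{Step 3: if $\Gamma$ has two disjoint cycles, it is the negative Petersen graph.}
Call a cycle $C$ \emph{peripheral} if it is chordless and $\Gamma-C$ is connected. We first show that a cycle $Z$ disjoint from some cycle is disjoint from a peripheral cycle.

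Choose $C$ disjoint from $Z$ so that the component $X\supseteq Z$ of $\Gamma-C$ is largest, and subject to this with $C$ shortest. Every cycle of $\Gamma-X$ contains all neighbours of $X$, by maximality. Hence $C$ is chordless. Any other component of $\Gamma-C$ would have three neighbours on $C$. These cut $C$ into three arcs, and each arc closes to a cycle through that component. No vertex lies on all three arcs, a contradiction. So $C$ is peripheral.

Applying this twice gives disjoint peripheral cycles $C$ and $D$. By Step 2 both have weight $1$. Three vertices cut a cycle of weight $1$ into arcs of weights $(0,0,1)$, $(1,1,-1)$ or $(-1,-1,0)$, up to order. These cases have $0$, $1$ and $2$ balanced pairs respectively. So:
\begin{enumerate}
\item[(T)] No three vertices of $C$, or of $D$, are pairwise balanced. If $t$ is balanced with $t'$ and $t''$, the $t'$--$t''$ arc avoiding $t$ has weight $0$.
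\item[(E)] An ear of one of $C,D$ that avoids the other has balanced ends.
\end{enumerate}
For (E), note that both new cycles have weight $1$ by Step 2.

A \emph{link} is a $C$--$D$ path with no interior vertex on $C\cup D$. Since both cycles are peripheral and all degrees are at least $3$, every vertex of $C\cup D$ is the end of a link. Two disjoint links are \emph{$C$-balanced} if their ends on $C$ are balanced, and similarly for $D$. Two disjoint links and an arc of one cycle form an ear of the other. So \eqref{ear} gives:
\begin{enumerate}
\item[(L)] Disjoint links $L,L'$ are balanced on at least one of $C,D$. They are balanced on exactly one if and only if $w(L)+w(L')=1$.
\end{enumerate}

Let $L_1,\dots,L_k$ be disjoint links, where $L_j$ has ends $x_j\in C$ and $y_j\in D$. Let $y$ be another vertex of $D$, and follow a link from $y$. If it meets no $L_j$, call it $L$. Otherwise, stop when it first meets some $L_j$ and continue along $L_j$ to $x_j$. We say that the resulting link $L$ \emph{replaces} $L_j$; it is disjoint from the other given links.

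In the second case $L\cup L_j$ contains an ear of $D$ from $y$ to $y_j$. This ear either avoids $C$ or has weight $w(L)+w(L_j)$. By (E) and \eqref{ear}:
\begin{enumerate}
\item[(R)] If $L$ replaces $L_j$ and $w(L)+w(L_j)\ne0$, then $y,y_j$ are balanced.
\end{enumerate}

\smallskip
\noindent\emph{Claim 1. In a family of at least three disjoint links, every link has weight $-1$, and every pair is balanced on exactly one cycle.}

By (L), it suffices to rule out a \emph{bad} triple, meaning three disjoint links of which some pair is balanced on both cycles. By (T) and (L), a bad triple has exactly two balanced pairs on each cycle. Number it so that $L_1,L_2$ are balanced on both cycles, $L_1,L_3$ only on $C$, and $L_2,L_3$ only on $D$. By (L) the weights are $(0,0,1)$ or $(1,1,0)$. In a triple that is not bad, all weights are $-1$. Thus every triple of disjoint links containing one of $L_1,L_2,L_3$ is bad.

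The $y_1$--$y_3$ arc avoiding $y_2$ has weight $0$. Let $y$ be the neighbour of $y_1$ on it, so $y\ne y_3$, and put $\varepsilon=w(y_1y)$. The arc from $y$ through $y_3$ to $y_2$ has weight $-\varepsilon-1$, so $y,y_2$ are unbalanced. Construct a link $L$ from $y$ as above. There are three cases.
\begin{itemize}
\item $L$ is disjoint from $L_1$ and $L_3$. Then $L_1,L,L_3$ is bad. But $y_1,y,y_3$ cut $D$ into arcs of weights $\varepsilon,-\varepsilon,1$, which give only one balanced pair.
\item $L$ replaces $L_3$. Then $L,L_2$ are balanced on neither cycle, contrary to (L).
\item $L$ replaces $L_1$. Then $L,L_2,L_3$ is bad, so $y,y_3$ are balanced and $\varepsilon=1$. By (L), $w(L)+w(L_1)=w(L)+w(L_2)=1$. By (R), $y,y_1$ are balanced, so $\varepsilon=-1$.
\end{itemize}
Each case is contradictory, which proves Claim 1.

Now let $L_1,\dots,L_k$ be a largest family of disjoint links. By Menger's theorem $k\ge3$.

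\smallskip
\noindent\emph{Claim 2. If $D$ has a vertex other than $y_1,\dots,y_k$, then $k=3$ and exactly one pair of the $y_j$ is balanced. The same holds for $C$.}

Let $y$ be such a vertex. By maximality, the link constructed from $y$ replaces some link, say $L_1$. By Claim 1 and (R), $y,y_1$ are balanced. Let $j\ne1$. By Claim 1, each of the pairs $y,y_j$ and $y_1,y_j$ is balanced exactly when $x_1,x_j$ is unbalanced. By (T), neither pair is balanced.

So $x_1$ is balanced with every other $x_j$. By (T), the vertices $x_2,\dots,x_k$ are pairwise unbalanced. Hence $y_2,\dots,y_k$ are pairwise balanced, and $k=3$ by (T). This proves Claim 2 for $D$. The proof for $C$ is symmetric.

\smallskip
If $k=3$, then on one of the cycles two pairs of ends are balanced. By (T) that cycle has an arc of weight $0$ between consecutive ends. An interior vertex of this arc contradicts Claim 2. So $k\ge4$, and Claim 2 shows that $C$ and $D$ both have length $k$.

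Colour each pair of links by the cycle on which it is balanced. By (T) there is no monochromatic triangle, so $k\le5$. A $4$-cycle of weight $1$ in $\Gamma$ is all positive and has only two balanced pairs. Since $2+2<\binom42$, we get $k=5$.

A $5$-cycle of weight $1$ has two or five negative edges. With two, it can be cut into arcs of weights $(0,0,1)$. That gives three pairwise unbalanced vertices, and so contradicts (T) on the other cycle. Hence $C$ and $D$ are all negative, and on each of them ``balanced'' means ``adjacent''. Thus $x_jx_l$ is an edge if and only if $y_jy_l$ is not.

Suppose $\Gamma-C-D$ has a component $X$. It has neighbours on both cycles, since they are peripheral, and at least three neighbours in all. By (E), (T) and symmetry, we may assume that $C=x_1x_2x_3x_4x_5$ and that the neighbours of $X$ on $C$ are exactly $x_1,x_2$. Then $L_3,L_4,L_5$ avoid $X$.

Let $y_j$ be a neighbour of $X$, and choose $l\in\{3,5\}\setminus\{j\}$. There are links through $X$ from $y_j$ to $x_1$ and to $x_2$. Each is disjoint from all $L_m$ with $m\in\{3,4,5\}\setminus\{j\}$. By Claim 1, $x_l$ is balanced with both or neither of $x_1,x_2$. But it is adjacent to exactly one of them, a contradiction.

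So the links are single negative edges. Suppose there is an edge $x_jy_l$ with $j\ne l$. Then $y_jx_jy_l$ and $x_jy_lx_l$ are ears of $D$ and $C$ of equal weight. By \eqref{ear}, $L_j,L_l$ are balanced on both cycles or on neither, contrary to Claim 1. Hence $\Gamma$ is the Petersen graph with all edges negative.

\medskip
\noindent\textbf{Step 4: $\Gamma$ has no two disjoint cycles.}
By Dirac's theorem \cite{Dir}, a $3$-connected graph without two disjoint cycles is one of the following: a wheel, $K_5$, $K_5$ minus an edge, or $K_{3,p}$ $(p\ge3)$ with possibly some edges added inside the class of size three.

In the first three cases, any two edges are connected by a chain of triangles in which consecutive triangles share an edge. So all weights are equal. There is a $4$-cycle, so they are positive. Then there is no $5$-cycle, so $\Gamma=K_4$.

In the last case, call the class of size three $\{1,2,3\}$. For $r$ in the other class, put $N_r=\{j: w(rj)=-1\}$. Every $4$-cycle has $0$ or $2$ negative edges. So any two of the sets $N_r$ are either complementary, or equal and of size at most one. For any three such vertices $r,s,t$, the triple $(N_r,N_s,N_t)$ is therefore, up to symmetry, one of
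\[
(\emptyset,\emptyset,\emptyset),\quad(\emptyset,\emptyset,\{1,2,3\}),\quad(\{1\},\{1\},\{1\}),\quad(\{1\},\{1\},\{2,3\}).
\]
In the last three cases the cycle $r\,2\,s\,1\,t\,3$ has exactly two negative edges, so it has weight $-1$. Hence all edges of $K_{3,p}$ are positive. An added edge would lie in a triangle, so it would be positive, and it would then lie in a positive $5$-cycle. So $\Gamma=K_{3,p}$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We first show that every graph with no cycle of length $\equiv2\pmod3$ is good. Let $G$ be a counterexample with the fewest vertices. It is critical, hence $2$-connected. By Lemma \ref{crit}(a), no vertex of degree $2$ lies on a triangle or a $4$-cycle.

Suppose two vertices $p,q$ of degree $2$ are adjacent, and let $x,y$ be their other neighbours. Then $x,y$ are distinct and nonadjacent. They have no common neighbour, since $G$ has no $5$-cycle. Let $G'$ be as in Lemma \ref{contract}. A cycle of length $\ell$ in $G'$ lifts to a cycle of length $\ell$ or $\ell+3$ in $G$. So $G'$ is good by minimality, and $x$ is removable, a contradiction.

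Thus the vertices of degree $2$ are pairwise nonadjacent. Replace each of them, with its two edges, by one negative edge, and make all other edges positive. The resulting graph $\Gamma$ is $2$-connected and has minimum degree at least $3$. The weight of a cycle of $\Gamma$ is the length modulo $3$ of the corresponding cycle of $G$, so it is never $-1$.

Since no vertex of degree $2$ lies on a triangle or $4$-cycle of $G$, the graph $\Gamma$ is simple and has no triangle with exactly one negative edge. By Lemma \ref{crit}(c), it has no $4$-cycle with exactly three. By Proposition \ref{structure}, $G$ is $K_4$, $K_{3,p}$ or $S(P)$. Each contradicts Lemma \ref{crit}(a) or (d).

Now let $G$ be admissible. If $G$ is not good, it has a critical induced subgraph. That subgraph is $2$-connected, so it lies in a block. It is therefore weakly chordal or has no cycle of length $\equiv2\pmod3$. Both possibilities have been excluded. So $G$ is good over every field.

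Put $\Lambda=\widetilde H_*(\Ind G;\ZZ)$. The $z_M$ are integral cycles. So for every prime $p$, the natural injection $\Lambda\otimes\mathbb F_p\to\widetilde H_*(\Ind G;\mathbb F_p)$ is onto. By the universal coefficient theorem, $\Lambda$ has no $p$-torsion. Thus $\Lambda$ is free. The $z_M$ generate it because they do so modulo every prime.

Finally, Hochster's formula says that the Betti numbers of $R/I(G)$ lie in squarefree multidegrees $U\subseteq V(G)$, where
\begin{equation}\label{hoch}
\beta_{|U|-k,\,U}(R/I(G))=\dim_\kk H_k(G[U]).
\end{equation}
Every $G[U]$ is admissible, so these numbers do not depend on $\kk$. They vanish for $k>\nu(G)$. If $U$ is the vertex set of a largest induced matching, then $H_{\nu(G)}(G[U])\ne0$. Hence $\reg R/I(G)=\nu(G)$. \qed

\section{Koszul homology}

Let $I\subsetneq R$ be a monomial ideal and $a\in\mathbb N^n$. Define a bipartite graph $B_a$ as follows. Its vertices are the variables dividing $x^a$ and the minimal generators of $I$ dividing $x^a$. Such a variable $x_j$ is joined to such a generator $m$ if the exponent of $x_j$ in $m$ equals $a_j$. Thus $B_a$ is a subgraph of $B(I)$.

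The next lemma is a chain-level form of the known description of independence complexes of bipartite graphs as suspensions \cite{NR}. Compare \cite{BC2}, where the incidence graph is used to bound projective dimension.

\begin{lemma}\label{bridge}
There is a quasi-isomorphism $\pi\colon\CC(B_a)\to K(x;R/I)_a$. The Koszul homology in multidegree $a$ is spanned by monomial cycles if and only if $B_a$ is good.
\end{lemma}

\begin{proof}
Call a set $\sigma$ of variables of $B_a$ a \emph{cover} if every generator in $B_a$ has a neighbour in $\sigma$. Writing $x_\sigma$ for the product of the variables in $\sigma$, this says exactly that $x^a/x_\sigma\notin I$. So the elements $(x^a/x_\sigma)e_\sigma$, with $\sigma$ a cover, form a basis of $K(x;R/I)_a$.

Write an independent set of $B_a$ as $\sigma\cup\rho$, with $\sigma$ a set of variables and $\rho$ a set of generators. If $\sigma$ is a cover, then $\rho=\emptyset$. The independent sets for which $\sigma$ is not a cover span a subcomplex $\mathcal D$. The assignment $\sigma\mapsto(x^a/x_\sigma)e_\sigma$ identifies $\CC(B_a)/\mathcal D$ with $K(x;R/I)_a$. Let $\pi$ be the quotient map.

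Filter $\mathcal D$ by $|\sigma|$. The associated graded complex has one summand for each non-cover $\sigma$. Up to shift, this summand is the augmented chain complex of the simplex on the nonempty set of generators with no neighbour in $\sigma$. So $\mathcal D$ is acyclic, and $\pi$ is a quasi-isomorphism.

If $\sigma$ is the set of variables covered by an induced matching $M$, then $\pi(z_M)=\pm(x^a/x_\sigma)e_\sigma$. This is a monomial cycle, possibly zero. Conversely, suppose $(x^a/x_\sigma)e_\sigma$ is a nonzero cycle. Then $\sigma$ is a minimal cover. So each variable in $\sigma$ is the only neighbour in $\sigma$ of some generator. Choosing one such generator for each variable gives an induced matching $M$ with $\pi(z_M)=\pm(x^a/x_\sigma)e_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $B(I)$ has no cycle of length $\equiv2\pmod3$, neither does any $B_a$. If $I$ is squarefree, then $B_a$ is an induced subgraph of $B(I)$ when $x^a$ is squarefree, and has an isolated vertex otherwise. So under either hypothesis, Theorem \ref{A} and (H1) show that every $B_a$ is good, with homology of dimension independent of $\kk$ in each degree. Lemma \ref{bridge} gives the first two assertions.

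If $u\,e_\sigma$ is a nonzero monomial cycle, the variables in $\sigma$ annihilate the nonzero element $u$ of $R/I$. They therefore lie in one associated prime, so $|\sigma|\le\bight I$. Hence $\pd R/I\le\bight I$. The reverse inequality always holds, by the Auslander--Buchsbaum formula and the bound $\depth R/I\le\dim R/\mathfrak p$ for associated primes $\mathfrak p$. The last assertion follows, since $R/I$ is Cohen--Macaulay exactly when $\pd R/I$ equals the height of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use Kozlov's computation \cite{Ko}: for $k\ge1$, $\Ind C_{3k+1}\simeq S^{k-1}$ and $\Ind C_{3k+2}\simeq S^{k}$.

(1) The forward implication follows from Theorem \ref{A}. Conversely, \eqref{hoch} gives $\reg R/I(C_{3k+2})\ge k+1$, while $\nu(C_{3k+2})=k$.

(2) Apart from isolated vertices, $B(I(F))=S(F)$. The cycles of $S(F)$ have twice the lengths of those of $F$. So (a) implies (b), by Theorem \ref{B}.

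As in the proof of Theorem \ref{B}, a monomial basis gives $\pd R/I(F)=\bight I(F)$. This equals $|V(F)|-i(F)$, so (b) implies (d).

By \eqref{hoch}, $\pd R/I(C_{3k+1})\ge2k+1$, while $3k+1-i(C_{3k+1})=2k$. So (d) implies (a).

Products of monomial cycles are monomial cycles up to sign, so (c) implies (b). For the converse we use Zheng's factorization. A monomial cycle with nonzero class has squarefree multidegree. So it is $x_Ae_\sigma$, where $A$ is independent and each vertex of $\sigma$ has a neighbour in $A$. Assign each vertex of $\sigma$ to one such neighbour, obtaining $\sigma=\bigsqcup_{j\in A}\sigma_j$. Then $x_Ae_\sigma=\pm\prod_{j\in A}x_je_{\sigma_j}$, and each factor is a linear monomial cycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We claim that $H_k(G)\ne0$ implies
\[
i(G)-\tau_1(G)\le k\le\nu(G)+\tau_2(G).
\]
The upper bound holds when $\tau_2(G)=0$, by Theorem \ref{A}. The lower bound holds when $\tau_1(G)=0$, by \eqref{hoch} and Theorem \ref{C}(2).

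We prove each bound by induction on the relevant $\tau_j$. Choose a vertex $v$ with $\tau_j(G-v)=\tau_j(G)-1$. By \eqref{les}, either $H_k(G-v)\ne0$ or $H_{k-1}(G-N[v])\ne0$. Both graphs $F=G-v$ and $F=G-N[v]$ satisfy
\[
\tau_j(F)\le\tau_j(G)-1,\qquad \nu(F)\le\nu(G),\qquad i(F)\ge i(G)-1 .
\]
The claim follows.

Now apply the claim to each $G[U]$ and use \eqref{hoch}. Since $|U|-i(G[U])\le n-i(G)$, we get $\reg R/I(G)\le\nu(G)+\tau_2(G)$ and $\pd R/I(G)\le n-i(G)+\tau_1(G)$. The Auslander--Buchsbaum formula gives the depth bound.
\end{proof}

The two bounds are attained for all values of $\tau_2$ and $\tau_1$, by disjoint unions of $5$-cycles and of $4$-cycles respectively.

\begin{proposition}\label{blocks}
Suppose that each block of $G$ either has no cycle of length $\equiv1\pmod3$, or has no induced cycle of length other than $3$ and $5$. Then $R/I(G)$ has a monomial basis, its Koszul homology algebra is generated by classes of linear monomial cycles, and $\depth R/I(G)=i(G)$.
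\end{proposition}

\begin{proof}
By Lemma \ref{bridge} and the proof of Theorem \ref{C}, it suffices to show that $S(F)$ is good for every induced subgraph $F$ of $G$. Let $F$ be a smallest exception. It has at least three vertices.

Suppose $F-r$ is disconnected for some vertex $r$. Write $F=F_1\cup F_2$, where $F_1,F_2$ are proper induced subgraphs meeting only in $r$. The graphs $S(F_j)$ and $S(F_j)-N[r]=S(F_j-r)$ are good. So $r$ is removable in $S(F)$, by Lemma \ref{glue}. In $S(F)-r$, each $F$-neighbour of $r$ is adjacent to a leaf. Applying (H2) at these vertices leaves the good graph $S(F-N[r])$. So $S(F)-r$ is good, and hence so is $S(F)$, a contradiction.

Thus $F$ lies in a block of $G$. By Theorem \ref{A}, this block is of the second kind. Then $\Ind F$ is shellable \cite{W09}, so its reduced cohomology is spanned by cochains dual to facets \cite{BW}. The Koszul complex in multidegree $V(F)$ is the reduced cochain complex of $\Ind F$, and the duals of facets are monomial cycles. (This is the criterion of \cite{LV}.) By Lemma \ref{bridge}, $S(F)$ is good, a contradiction.
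\end{proof}

\begin{remark}
Excluding only \emph{induced} cycles of the given residue does not suffice in either part of Theorem \ref{C}.

For the regularity formula, take the complement of $C_6$. Its induced cycles have length $3$ or $4$. It has $\nu=1$, but $H_2\ne0$.

For monomial bases, let $G$ be the square of $C_{10}$, a $4$-regular graph with $20$ edges. Any seven vertices span at least eight edges, and the common neighbours of two nonadjacent vertices form a clique. So $G$ has no induced cycle of length $4$, $7$ or $10$. It has $1,10,25,10$ independent sets of sizes $0,1,2,3$ and no larger ones, so $\dim H_2(G)\ge1-10+25-10=6$. The monomial cycles of homological degree $8$ and multidegree $(1,\dots,1)$ correspond to the maximal independent sets of size $2$. There are only five of these, so $R/I(G)$ has no monomial basis.
\end{remark}

\end{document}
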